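\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\defi}[1]{{\textit{#1}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\m}{{\mathfrak{m}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
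\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite $F$-representation type of surface singularities]{Finite $F$-representation type of \\ normal surface singularities and \\ applications to hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which normal surface singularities in characteristic $p$ have finite $F$-representation type. Using valuations on a resolution, we bound how far a differential operator can lower orders of vanishing. We deduce that such a singularity is log terminal unless $p$ divides the determinant of a maximal twig of its resolution graph. In particular, the general reductions of a normal complex surface singularity have finite $F$-representation type if and only if it is a quotient singularity. This was previously known in the graded case. Furthermore, we classify two-dimensional normal graded rings of finite $F$-representation type in every characteristic, and we show that the general reductions of a terminal threefold singularity of type $cA$ have finite $F$-representation type if and only if it is a simple singularity.
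\end{abstract}

\maketitle

\section{Introduction}

The Frobenius morphism ties the singularities of a ring $R$ of characteristic $p$ to its module theory. Following Smith and Van den Bergh~\cite{SVdB97}, one says that $R$ has \defi{finite $F$-representation type} (FFRT) if only finitely many indecomposable modules occur as direct summands of the push-forwards $F^e_*R$. This finiteness leads to the rationality of Hilbert--Kunz multiplicities in~\cite{Sei97}, to finiteness theorems for local cohomology in~\cite{TT08}, and to the simplicity of rings of differential operators in~\cite{SVdB97}. It holds for invariant rings of linearly reductive groups~\cite{SVdB97}, and for one-dimensional complete local domains with algebraically closed residue field~\cite{Shi11}.

In dimension two, the property has been studied mainly for normal graded rings. Such a ring is the section ring $R(C,D)$ of an ample $\Q$-divisor $D$ on a curve $C$, and it does not have FFRT if $C$ has positive genus~\cite{SVdB97}. For $C=\PP^1$, Hara and Ohkawa~\cite{HO20} prove that $R(C,D)$ has FFRT if it is log terminal, and that the converse holds when $p$ divides no denominator of $D$. This answers a question of Brenner on the surface $x^2+y^3+z^7=0$ (see~\cite[Question~1.4]{TT08}). Their proof decomposes vector bundles on an orbifold curve, so it depends on the grading. Their theorem leaves open the singularities without a grading, and the graded rings for which $p$ divides a denominator.

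The main purpose of this paper is to remove the grading. We prove in Theorem~\ref{thm_lt} that a normal surface singularity with FFRT is log terminal, unless $p$ divides one of finitely many integers read off from its resolution graph. This settles the problem in large characteristic: the general reductions of a normal complex surface singularity have FFRT if and only if it is a quotient singularity (see Corollary~\ref{cor_char0}). Moreover, with no condition on $p$, we show that FFRT forces the exceptional locus to be a tree of rational curves (see Corollary~\ref{cor_tree}). For instance, a cusp singularity never has FFRT.

Differential operators are our main tool. Bernstein, Gelfand and Gelfand~\cite{BGG72} show that the cone over a plane cubic has no differential operator of negative degree. Building on~\cite{TT08}, Mallory~\cite{Mal23} uses the absence of such operators to rule out FFRT for many homogeneous coordinate rings. We replace the degree by the orders of vanishing along the exceptional curves of a resolution. As in Wahl's study of vector fields~\cite{Wah75}, we restrict to these curves and use negative definiteness. The ends of the resolution graph need a different argument, which is supplied by the value semigroup of a flag valuation. The outcome is Theorem~\ref{thm_bound}, a bound which is uniform in the order of the operator.

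The same bound applies when $p$ divides a denominator of $D$. In Theorem~\ref{thm_graded}, we show that $R(C,D)$ has FFRT if and only if $C=\PP^1$ and the prime-to-$p$ parts $w_i$ of the denominators satisfy $\sum_i(1-1/w_i)<2$. This completes the classification of Hara and Ohkawa in every characteristic.

Strongly $F$-regular surface singularities have FFRT, while an example of Singh and Swanson~\cite{SS04} shows that this fails in high dimension (see~\cite{TT08}). Combining our result with the work of Alhazmy and Katzman~\cite{AK19} and of Kn\"orrer~\cite{Kno87}, we obtain Theorem~\ref{thm_hyp} on hypersurfaces of any dimension. It implies that, in large characteristic, the only terminal threefold singularities $uv=f(x,y)$ with FFRT are the simple ones, although all of them are strongly $F$-regular.

The sections are arranged in the following way. In Section~\ref{sec_operators}, we introduce cores of resolution graphs and prove the bound for differential operators. In Section~\ref{sec_lt}, we apply it to arbitrary normal surface singularities. In Section~\ref{sec_graded}, we treat graded rings. In Section~\ref{sec_hyp}, we give the applications to hypersurfaces.

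\section{Differential operators on normal surface singularities}
\label{sec_operators}

\subsection{Definition of finite $F$-representation type}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write $q=p^e$. Let $(R,\m)$ be a complete Noetherian local $k$-algebra with residue field $k$. The Krull--Schmidt theorem holds for finitely generated $R$-modules. For an $R$-module $M$, we denote by $F^e_*M$ the group $M$ on which $f\in R$ acts as $f^q$.

\begin{definition}
A family of finitely generated $R$-modules has \defi{finite type} if only finitely many indecomposable modules, up to isomorphism, are direct summands of its members. The ring $R$ has \defi{FFRT} if the family $\{F^e_*R\}_{e\ge0}$ has finite type. It has \defi{finite Cohen--Macaulay type} if the family of all maximal Cohen--Macaulay modules has finite type.
\end{definition}

A Cohen--Macaulay ring of finite Cohen--Macaulay type has FFRT, because each $F^e_*R$ is maximal Cohen--Macaulay. We recall an observation of Herzog.

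\begin{lemma}[{\cite{Her78}}]\label{lem_Herzog}
Let $R\subset S=k[[s,t]]$ be a finite extension such that $R$ is a direct summand of $S$ as an $R$-module. Then $R$ has finite Cohen--Macaulay type.
\end{lemma}

\begin{proof}
Let $M$ be a maximal Cohen--Macaulay $R$-module. The $S$-module $\Hom_R(S,M)$ has depth two, so it is free. Since $M$ is a direct summand of this module over $R$, it is a direct summand of a sum of copies of $S$.
\end{proof}

By a \defi{differential operator} on a domain $R$ as above, we mean an element of
\[
D(R)\coloneqq\bigcup_{e\ge0}\End_{R^q}(R)=\bigcup_{e\ge0}\End_R(F^e_*R).
\]

\subsection{Cores and branches of resolution graphs}

A \defi{normal surface singularity} is a ring $R$ as above which is normal of dimension two. Let $K$ be its fraction field. A \defi{good resolution} is a proper birational morphism $X\to\Spec R$ from a regular scheme such that the exceptional curves are smooth and form a simple normal crossing divisor. It exists by~\cite{Lip78}. For an exceptional curve $E$, let $g(E)$ be its genus and $v_E$ the corresponding valuation of $K$. A \defi{cycle} is a linear combination of exceptional curves. We use the following three facts, which hold in every characteristic.

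\begin{enumerate}
\item[(F1)] The intersection form on cycles is negative definite. Consequently, if a $\Q$-cycle $Z$ is supported on a set of exceptional curves, and $Z\cdot E\le0$ for every $E$ in this set, then $Z\ge0$ (see~\cite[\S10.1]{Kol13}).
\item[(F2)] If a line bundle $\mathcal L$ on $X$ satisfies $\mathcal L\cdot E\ge K_X\cdot E$ for every exceptional curve $E$, then $H^1(X,\mathcal L)=0$ (see~\cite[Theorem~10.4]{Kol13}).
\item[(F3)] For each exceptional curve $E$, there is a constant $I$ such that $v_E(f)\le In$ whenever $f\in R\setminus\m^n$. This is Izumi's theorem (see~\cite{Ree89}).
\end{enumerate}

\begin{definition}
A nonempty set $\NN$ of exceptional curves is a \defi{core} if each connected component $\Gamma$ of the union of the remaining exceptional curves meets $\bigcup_{E\in\NN}E$ in exactly one point. We call $\Gamma$ a \defi{branch}. We say that it is \defi{attached to} the curve $E\in\NN$ through this point, and write $\Gamma\to E$.
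\end{definition}

Let $\Gamma\to E$ be a branch. By (F1), there is a unique $\Q$-cycle $A_\Gamma$ supported on $\Gamma$ such that
\begin{equation}\label{eq_A}
(E+A_\Gamma)\cdot E'=0\quad\text{for every curve }E'\subset\Gamma.
\end{equation}
We set $\alpha_\Gamma\coloneqq A_\Gamma\cdot E$. This is the coefficient in $A_\Gamma$ of the curve which meets $E$. Let $r_\Gamma$ be the denominator of $\alpha_\Gamma$ in lowest terms, and let $w_\Gamma$ be the prime-to-$p$ part of $r_\Gamma$. For $E\in\NN$, let $n(E)$ be the number of points where $E$ meets the other curves of $\NN$, and define
\begin{equation}\label{eq_kappa}
\kappa(E)\coloneqq 2g(E)-2+n(E)+\sum_{\Gamma\to E}\left(1-\frac1{w_\Gamma}\right).
\end{equation}

\begin{definition}
A core $\NN$ is \defi{nonnegative} if $\kappa(E)\ge0$ for all $E\in\NN$.
\end{definition}

\begin{example}\label{ex_twig}
Suppose that $\Gamma$ is a chain of rational curves $E_1,\dots,E_l$ with $E_i^2=-b_i\le-2$, and that $E_1$ meets $E$. Solving~\eqref{eq_A}, we find that $1/\alpha_\Gamma$ is the Hirzebruch--Jung continued fraction $[b_1,\dots,b_l]$. Hence $r_\Gamma$ is the absolute value of the determinant of the intersection matrix of $\Gamma$, and $r_\Gamma\ge2$. We call it the \defi{determinant} of $\Gamma$.
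\end{example}

The main result of this section is the following.

\begin{theorem}\label{thm_bound}
Suppose that a good resolution of a normal surface singularity $R$ has a nonnegative core $\NN$. Then there is a constant $C\ge 0$ such that
\[
v_E(\delta(f))\ge v_E(f)-C
\]
for all $E\in\NN$, $\delta\in D(R)$, and $f\in R$.
\end{theorem}

\begin{example}
Let $R=k[[x,y]]$, and let $X$ be the blow-up of the origin with exceptional curve $E$. Then $\kappa(E)=-2$. The $n$-th divided power of $\partial/\partial x$ sends $x^n$ to $1$, so the conclusion of Theorem~\ref{thm_bound} fails.
\end{example}

\subsection{Value semigroups along branches}

In this subsection, we fix a branch $\Gamma\to E$ and write $\alpha=\alpha_\Gamma$. Let $y$ be the point $\Gamma\cap E$, and let $E_1\subset\Gamma$ be the curve through $y$. Choose local equations $t$ of $E$ and $s$ of $E_1$ at $y$. As in the theory of Newton--Okounkov bodies~\cite{KK12,LM09}, the flag $y\in E\subset X$ defines a valuation
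\[
\val(f)\coloneqq(n,a)\in\Z^2,\quad\text{where } n=v_E(f),\ \ a=\ord_y\big((t^{-n}f)|_E\big).
\]
We describe the semigroup $\Sigma_\Gamma\coloneqq\val(R\setminus\{0\})$ near the line $a=\alpha n$.

\begin{proposition}\label{prop_semigroup}
The semigroup $\Sigma_\Gamma$ has the following properties.
\begin{enumerate}
\item Every $(n,a)\in\Sigma_\Gamma$ satisfies $a\ge\alpha n$.
\item There is a constant $C_\Gamma$ such that, for each real number $L$, the semigroup $\Sigma_\Gamma$ contains all $(n,a)\in\Z^2$ with $C_\Gamma\le a-\alpha n\le L$ and $n$ sufficiently large.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\val(f)=(n,a)$, and let $Z_f$ be the part of the effective divisor $\dv(f)$ supported on $\Gamma$. For a curve $E'\subset\Gamma$, we have
\[
0=\dv(f)\cdot E'\ge(nE+Z_f)\cdot E'=(Z_f-nA_\Gamma)\cdot E'.
\]
By (F1), we get $Z_f\ge nA_\Gamma$. Hence $a\ge v_{E_1}(f)\ge\alpha n$.

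(2) Let $A$ be the $\Q$-cycle in which $E$ has coefficient $1$, and such that $A\cdot E'=0$ for all exceptional curves $E'\ne E$. Then $A\cdot E=A^2<0$. Since $E$ is the only exceptional curve outside $\Gamma$ which meets $\Gamma$, the part of $A$ supported on $\Gamma$ is $A_\Gamma$.

The coefficients of $\lceil nA\rceil-nA$ lie in $[0,1)$. By (F1), we can therefore choose an integral cycle $B$, not involving $E$, such that $Z_n\coloneqq\lceil nA\rceil+B$ satisfies
\[
(-Z_n-E)\cdot E'\ge K_X\cdot E'
\]
for all $n$ and all exceptional curves $E'\ne E$. The number $\ell_n\coloneqq-Z_n\cdot E$ tends to infinity with $n$. Hence the inequality also holds for $E'=E$ when $n$ is large. For such $n$, (F2) shows that the restriction map
\[
H^0(X,\OO_X(-Z_n))\longrightarrow H^0(E,\OO_X(-Z_n)|_E)
\]
is surjective. Its source is contained in $R$, because $R$ is normal. By the Riemann--Roch theorem, its target contains a section vanishing to order exactly $j$ at $y$ for each $0\le j\le\ell_n-2g(E)$. A lift $f$ of this section satisfies
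\[
\val(f)=(n,\lceil\alpha n\rceil+B_1+j),
\]
where $B_1$ is the coefficient of $E_1$ in $B$. Thus we may take $C_\Gamma=B_1+1$.
\end{proof}

\subsection{Initial terms of differential operators}

To prove Theorem~\ref{thm_bound}, we need a bound for the zeros of a combination of binomial coefficients in an arithmetic progression.

\begin{lemma}\label{lem_zeros}
Let $0\le\nu<q$, and let $\gamma_0,\dots,\gamma_\nu\in k$ be not all zero. Define $P\colon\Z\to k$ by $P(a)=\sum_{i=0}^\nu\gamma_i\binom ai$. Then $P$ is nonzero and $q$-periodic. Moreover, if $\lambda$ is an integer prime to $p$, then $P(j\lambda)$ does not vanish for $\nu+1$ consecutive integers $j$.
\end{lemma}

\begin{proof}
If $i$ is the least index with $\gamma_i\neq0$, then $P(i)=\gamma_i$. The periodicity follows from $(1+T)^{a+q}=(1+T)^a(1+T^q)$ in $k[[T]]$.

Let $\tau$ be the shift operator on functions $\Z\to k$. We have $(\tau-1)^{\nu+1}P=0$, and hence $(\tau^\lambda-1)^{\nu+1}P=0$. Therefore the $(\nu+1)$-st difference of the function $j\mapsto P(j\lambda)$ is zero. If this function vanishes at $\nu+1$ consecutive integers, then it vanishes identically. Since $\lambda$ is invertible modulo $q$, this would give $P=0$.
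\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bound}]
Let $\delta\in D(R)$ be nonzero. Choose $q$ such that $\delta$ is $R^q$-linear and $q>r_\Gamma$ for every branch $\Gamma$. We extend $\delta$ to a $K^q$-linear endomorphism of $K$. Since $\delta(f/h)=\delta(fh^{q-1})/h^q$, it preserves every localization of $R$. In particular:
\begin{equation}\label{eq_regular}
\begin{split}
&\text{if $f\in K$ is regular along a non-exceptional prime divisor of $X$,}\\
&\text{then so is $\delta(f)$.}
\end{split}
\end{equation}
For $E\in\NN$, we set
\[
d_E\coloneqq\min\{v_E(\delta(f))-v_E(f)\mid f\in K,\ \delta(f)\ne0\}.
\]
This minimum exists. Indeed, the valuation ring of $v_E$ is finite over its subring of $q$-th powers, so $v_E\circ\delta$ is bounded below on it. Moreover, after multiplying $f$ by a $q$-th power, we may assume that $0\le v_E(f)<q$. We have to bound the integers $d_E$ from below, independently of $\delta$.

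Fix $E\in\NN$, and write $d=d_E$. For $t\in K$ with $v_E(t)=1$ and for $n\in\Z$, we define the \defi{initial term}
\[
\delta_n\colon k(E)\to k(E),\qquad h|_E\mapsto\big(t^{-n-d}\,\delta(t^nh)\big)\big|_E,
\]
where $h\in K$ and $v_E(h)\ge0$. This map is well defined and $k(E)^q$-linear, and $\delta_{n+q}=\delta_n$. By the definition of $d$, we can fix $n$ such that $\delta_n\neq0$.

Let $s$ be a local parameter at a point $y\in E$. Let $\partial^{[i]}$ be the Hasse derivative, so that $\partial^{[i]}s^a=\binom ais^{a-i}$. The operators $\partial^{[i]}$ with $0\le i<q$ form a $k(E)$-basis of $\End_{k(E)^q}(k(E))$. Hence we can write
\[
\delta_n=\sum_{i=0}^\nu\varphi_i\,\partial^{[i]},\qquad\varphi_i\in k(E),\quad\varphi_\nu\ne0,\quad\nu<q.
\]
The order $\nu$ is independent of $t$ and $s$. Replacing $t$ by $ut$ multiplies $\varphi_\nu$ by $(u|_E)^{-d}$, and replacing $s$ by $s'$ multiplies it by $(ds'/ds)^\nu$. Therefore the symbol $\sigma\coloneqq\varphi_\nu\,t^d\otimes(\partial/\partial s)^\nu$ is a well-defined nonzero rational section of $\OO_X(-dE)|_E\otimes T_E^{\otimes\nu}$. This gives
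\begin{equation}\label{eq_degree}
\sum_{y\in E}\ord_y(\sigma)=-dE^2+\nu(2-2g(E)).
\end{equation}

We estimate each term on the left. For $y\in E$, we take regular parameters $t,s$ of $\OO_{X,y}$ such that $t$ defines $E$. If a second exceptional curve passes through $y$, we require that $s$ defines it. Then $\ord_y(\sigma)=\ord_y(\varphi_\nu)$. Set
\[
b\coloneqq\min_{0\le i\le\nu}\big(\ord_y(\varphi_i)-i\big),\qquad P(a)\coloneqq\sum_{i=0}^\nu\gamma_i\binom ai,
\]
where $\gamma_i$ is the coefficient of $s^{b+i}$ in $\varphi_i$. We have
\begin{equation}\label{eq_b}
\ord_y(\sigma)\ge\nu+b.
\end{equation}
Expanding in Laurent series, we also see that for $\psi\in k(E)$,
\begin{equation}\label{eq_leading}
\ord_y(\psi)=a\ \text{ and }\ P(a)\ne0\quad\Longrightarrow\quad\ord_y(\delta_n(\psi))=a+b.
\end{equation}

\smallskip
\noindent\textbf{Claim 1.} If $y$ lies on no other exceptional curve, then $\ord_y(\sigma)\ge0$.

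\smallskip
Let $a\ge0$. By~\eqref{eq_regular} and the definition of $d$, the function $t^{-n-d}\delta(t^ns^a)$ is regular along every prime divisor through $y$. Hence it lies in $\OO_{X,y}$, and $\delta_n(s^a)\in\OO_{E,y}$. Taking $a=0,1,\dots,\nu$ in turn, we find that $\varphi_0,\dots,\varphi_\nu\in\OO_{E,y}$.

\smallskip
\noindent\textbf{Claim 2.} If $y$ lies on another curve $E'\in\NN$, then $\ord_y(\sigma)\ge\nu+d_{E'}$.

\smallskip
In the same way, we have $\delta(t^ns^a)\in t^{n+d}s^{a+d_{E'}}\OO_{X,y}$ for every $a\in\Z$. Thus $\ord_y(\delta_n(s^a))\ge a+d_{E'}$. Choosing $a$ with $P(a)\ne0$, we get $b\ge d_{E'}$ from~\eqref{eq_leading}. Now apply~\eqref{eq_b}.

\smallskip
\noindent\textbf{Claim 3.} If $y$ lies on a branch $\Gamma$, then
\[
\ord_y(\sigma)\ge\nu\left(1-\frac1{w_\Gamma}\right)+\alpha_\Gamma d-C_\Gamma-1.
\]

\smallskip
We write $\alpha=\alpha_\Gamma=c/r$ in lowest terms and $w=w_\Gamma$. Since $q>r$, we have $\gcd(r,cq)=r/w$. Choose integers $\lambda,\mu$ such that
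\[
r\lambda-cq\mu=r/w.
\]
Then $w\lambda-c(qw/r)\mu=1$, and the integer $qw/r$ is divisible by $p$. Hence $\lambda$ is prime to $p$. For $j\in\Z$, we set $(n_j,a_j)\coloneqq(n+jq\mu,\,j\lambda)$, so that $a_j-\alpha n_j=j/w-\alpha n$. Consider
\[
J\coloneqq\{j\in\Z\mid C_\Gamma\le a_j-\alpha n_j<\alpha d-b\}.
\]
This is a set of consecutive integers, and
\begin{equation}\label{eq_J}
|J|\ge w(\alpha d-b-C_\Gamma)-1.
\end{equation}

We show that $P(j\lambda)=0$ for $j\in J$. Put $(n',a')\coloneqq(n_j,a_j)+N(rq,cq)$ for a large integer $N$. Then
\[
a'-\alpha n'=a_j-\alpha n_j,\qquad\delta_{n'}=\delta_n,\qquad P(a')=P(j\lambda).
\]
By Proposition~\ref{prop_semigroup}(2), there is $f\in R$ with $\val(f)=(n',a')$. If $P(a')\ne0$, then~\eqref{eq_leading} gives $\val(\delta(f))=(n'+d,a'+b)$. Since $\delta(f)\in R$, Proposition~\ref{prop_semigroup}(1) yields $a'+b\ge\alpha(n'+d)$. This contradicts $j\in J$.

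It follows from Lemma~\ref{lem_zeros} that $|J|\le\nu$. Together with~\eqref{eq_J}, this gives $b\ge\alpha d-C_\Gamma-(\nu+1)/w$. Claim~3 now follows from~\eqref{eq_b}.

\smallskip
Substituting the three claims into~\eqref{eq_degree}, we obtain
\begin{equation}\label{eq_main}
d_EE^2+\sum_{E'\in\NN\setminus\{E\}}d_{E'}\,E'\cdot E+d_E\sum_{\Gamma\to E}\alpha_\Gamma\ \le\ -\nu\,\kappa(E)+\sum_{\Gamma\to E}(C_\Gamma+1).
\end{equation}
The left side of~\eqref{eq_main} equals $Z\cdot E$, where
\[
Z\coloneqq\sum_{E\in\NN}d_E\Big(E+\sum_{\Gamma\to E}A_\Gamma\Big).
\]
Since $\kappa(E)\ge0$, the number $Z\cdot E$ is bounded above independently of $\delta$ for each $E\in\NN$. By~\eqref{eq_A}, we have $Z\cdot E'=0$ for each exceptional curve $E'\notin\NN$. Hence there is a cycle $H$, independent of $\delta$, such that $Z+H$ has nonpositive intersection with every exceptional curve. By (F1), we get $Z\ge-H$. This is the required lower bound for the integers $d_E$.
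\end{proof}

\section{Finite $F$-representation type and log terminal singularities}
\label{sec_lt}

In this section, we turn Theorem~\ref{thm_bound} into an obstruction to FFRT, and we find the graphs to which it applies.

\begin{theorem}\label{thm_criterion}
If a good resolution of a normal surface singularity $R$ has a nonnegative core, then $R$ does not have FFRT.
\end{theorem}

\begin{proof}
Fix a curve $E$ in the core, and write $v=v_E$. Let $C$ be as in Theorem~\ref{thm_bound}, and suppose that $R$ has FFRT. The module $F^e_*R$ has rank $q^2$. Hence there is $\varepsilon>0$ such that, for every $e$, it has a direct summand $M^{\oplus N}$ with $M\ne0$ and $N\ge\varepsilon q^2$.

Choose $\xi\in M\setminus\m M$, and let $W$ be the $k$-span of the $N$ copies of $\xi$. Since $k$ is perfect, $W$ is also an $N$-dimensional $k$-subspace of $R$. The group $\GL_N(k)$ acts on $M^{\oplus N}$, and hence on $F^e_*R$, by $R$-linear automorphisms. These are elements of $D(R)$, and they act transitively on $W\setminus\{0\}$. By Theorem~\ref{thm_bound}, any two values of $v$ on $W\setminus\{0\}$ differ by at most $C$. Thus there are at most $C+1$ such values.

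Suppose that $\m$ is generated by $l$ elements. The subspace $W$ meets $\m\cdot F^e_*R=\m^{[q]}$ trivially, and $\m^{lq}\subset\m^{[q]}$. By (F3), the values of $v$ on $W\setminus\{0\}$ are at most $Ilq$. For $n\ge0$, restriction to $E$ gives an injection
\[
\{f\in R\mid v(f)\ge n\}\big/\{f\in R\mid v(f)>n\}\hookrightarrow H^0(E,\OO_X(-nE)|_E),
\]
and the target has dimension at most $n|E^2|+1$. Filtering $W$ by $v$, we obtain
\[
\varepsilon q^2\le\dim_kW\le(C+1)\big(Ilq\,|E^2|+1\big).
\]
This is impossible for large $q$.
\end{proof}

The first consequence needs no assumption on $p$.

\begin{corollary}\label{cor_tree}
If a normal surface singularity has FFRT, then the exceptional curves of every good resolution are rational, and their dual graph is a tree.
\end{corollary}

\begin{proof}
Suppose that the conclusion fails. Start with the set of all exceptional curves. As long as it is possible, remove a rational curve which meets the other remaining curves in exactly one point. At each step, the remaining curves form a connected core. They include all curves of positive genus and all cycles of the graph. At the end, each remaining curve $E$ satisfies $g(E)\ge1$ or $n(E)\ge2$. This core is nonnegative by~\eqref{eq_kappa}, contradicting Theorem~\ref{thm_criterion}.
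\end{proof}

We now consider the minimal good resolution of $R$. Suppose that its exceptional locus is neither empty nor a chain of rational curves. A \defi{twig} is a chain of rational curves $E_1,\dots,E_l$ such that $E_l$ meets the other exceptional curves in one point, and each $E_i$ with $i<l$ meets them in two points. By minimality, the curves of a twig have self-intersection at most $-2$. We say that $p$ is \defi{good} for $R$ if it divides the determinant of no maximal twig. If the exceptional locus is empty or a chain of rational curves, then every $p$ is called good.

Log terminality depends only on the weighted dual graph. Namely, a singular $R$ is log terminal if and only if its exceptional locus is either a chain of rational curves, or a rational curve with three twigs whose determinants satisfy $1/r_1+1/r_2+1/r_3>1$ (see~\cite[\S3.3]{Kol13}).

\begin{theorem}\label{thm_lt}
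Let $R$ be a normal surface singularity.
\begin{enumerate}
\item If $p$ is good for $R$ and $R$ has FFRT, then $R$ is log terminal.
\item If $p$ is good for $R$ and $p>5$, then the following are equivalent: $R$ has FFRT, $R$ is log terminal, and $R$ has finite Cohen--Macaulay type.
\end{enumerate}
\end{theorem}

\begin{example}
The exceptional curves of a cusp singularity contain a cycle. By Corollary~\ref{cor_tree}, a cusp does not have FFRT in any characteristic. Next, consider a singularity whose exceptional locus is a chain of at least two rational curves, with two rational $(-2)$-curves attached at each end. For odd $p$, the chain is a core with $\kappa(E)=0$ for all $E$. Hence this singularity does not have FFRT either. Neither graph is star-shaped, so neither example comes from a graded ring.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm_lt}]
(1) Suppose that $R$ is not log terminal. The curves which lie in no twig form a connected core $\NN$, whose branches are the maximal twigs. By Example~\ref{ex_twig} and the assumption on $p$, every branch satisfies $w_\Gamma=r_\Gamma\ge2$. We check that $\kappa(E)\ge0$ for $E\in\NN$.

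This is clear if $g(E)\ge1$ or $n(E)\ge2$. Suppose that $g(E)=0$ and $n(E)=1$. Since $E$ lies in no twig, at least two branches are attached to it. Hence $\kappa(E)\ge-2+1+\frac12+\frac12=0$. Finally, suppose that $g(E)=0$ and $n(E)=0$. Then $\NN=\{E\}$, and there are at least three branches because the exceptional locus is not a chain. If $\kappa(E)<0$, then there are exactly three, and $1/r_1+1/r_2+1/r_3>1$. This is excluded since $R$ is not log terminal. Therefore $\NN$ is nonnegative, and $R$ does not have FFRT by Theorem~\ref{thm_criterion}.

(2) By (1), it remains to recall that a log terminal $R$ has finite Cohen--Macaulay type. For $p>5$, it is strongly $F$-regular by~\cite{Har98}. A strongly $F$-regular normal surface singularity is a direct summand of a finite extension $k[[s,t]]$ by~\cite{Har12} (see also~\cite{LMM}). Now Lemma~\ref{lem_Herzog} applies.
\end{proof}

Let $(V,x)$ be a germ of a complex algebraic variety. Choose a model over a finitely generated subring $\Lambda\subset\C$. For a closed point of $\Spec\Lambda$, we call the completed local ring at $x$ of the geometric fiber a \defi{reduction} of $(V,x)$. A property holds for \defi{general reductions} if it holds for all closed points of a dense open subset of $\Spec\Lambda$. This is unaffected by enlarging $\Lambda$. It depends only on the completion of $(V,x)$, since two germs with isomorphic completions have a common \'etale neighborhood~\cite{Art69}.

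\begin{corollary}\label{cor_char0}
Let $(V,x)$ be a germ of a normal complex surface. If it is a quotient singularity, then its general reductions have FFRT. Otherwise, its general reductions do not have FFRT.
\end{corollary}

\begin{proof}
We spread out the minimal good resolution. General reductions are then normal and have the same weighted dual graph as $(V,x)$. Their characteristic is good and larger than $5$. Over $\C$, the log terminal surface singularities are the quotient singularities (see~\cite[Proposition~4.18]{KM98}). Hence the assertion follows from Theorem~\ref{thm_lt}.
\end{proof}

\section{Graded rings in arbitrary characteristic}
\label{sec_graded}

In this section, we show that Theorem~\ref{thm_criterion} is sharp for graded rings. By~\cite{Dem88}, every two-dimensional normal finitely generated $\Z_{\ge0}$-graded $k$-algebra with degree zero part $k$ is, up to rescaling the degrees, of the form
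\[
R(C,D)\coloneqq\bigoplus_{n\ge0}H^0(C,\OO_C(\lfloor nD\rfloor)).
\]
Here $C$ is a smooth projective curve, and $D$ is a $\Q$-divisor of positive degree. We say that such a ring has FFRT if its completion at the vertex does. This agrees with the graded definition used in~\cite{HO20}. Indeed, an indecomposable graded module has indecomposable completion, and the completion determines it up to shift (see~\cite{AR89}).

\begin{theorem}\label{thm_graded}
Write $D=\sum_i(c_i/r_i)P_i$ with distinct points $P_i$ and fractions in lowest terms. Let $w_i$ be the prime-to-$p$ part of $r_i$. Then $R(C,D)$ has FFRT if and only if
\[
C\cong\PP^1\quad\text{and}\quad\sum_i\left(1-\frac1{w_i}\right)<2.
\]
\end{theorem}

\begin{example}
The ring $k[x,y,z]/(x^2+y^3+z^{35})$ is of the form $R(\PP^1,D)$ with denominators $2$, $3$, and $35$. Their prime-to-$p$ parts are $(2,3,5)$ for $p=7$, and $(2,3,7)$ for $p=5$. By Theorem~\ref{thm_graded}, this ring has FFRT exactly when $p\in\{2,3,7\}$. In particular, it is not enough that $p$ divides a denominator.
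\end{example}

For the sufficiency, we adapt the argument by which Shibuta~\cite{Shi11} treats $x^2+y^3+z^7$ in characteristics $2$, $3$, and $7$.

\begin{proof}[Proof of Theorem~\ref{thm_graded}]
Write $R=R(C,D)$. The morphism
\[
Y\coloneqq\Spec_C\bigoplus_{n\ge0}\OO_C(\lfloor nD\rfloor)\longrightarrow\Spec R
\]
is proper and birational, and it contracts a single curve $E\cong C$. Near the fiber over $P_i$, the surface $Y$ is \'etale over the affine toric surface with semigroup $\{(n,a)\in\Z^2\mid n\ge0,\ r_ia+c_in\ge0\}$, and $E$ corresponds to a boundary divisor. We resolve these toric singularities minimally. This gives a good resolution whose exceptional locus consists of $E$ and, for each $r_i>1$, a chain of determinant $r_i$ attached to $E$ at one end. By Example~\ref{ex_twig}, the core $\{E\}$ satisfies
\[
\kappa(E)=2g(C)-2+\sum_i\left(1-\frac1{w_i}\right).
\]
If $R$ has FFRT, then $\kappa(E)<0$ by Theorem~\ref{thm_criterion}. This proves the necessity.

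Conversely, suppose that the condition holds. Choose $q_0=p^{e_0}$ divisible by every $r_i/w_i$, and consider the Veronese subring
\[
A\coloneqq\bigoplus_{n\ge0}R_{q_0n}=R(\PP^1,q_0D).
\]
The denominators of $q_0D$ are the numbers $w_i$. At most three of them exceed $1$. If there are three, then they form one of the triples $(2,2,w)$, $(2,3,3)$, $(2,3,4)$, and $(2,3,5)$. In this case, let $G\subset\PGL_2(k)$ be the corresponding dihedral, tetrahedral, octahedral, or icosahedral group. If there are at most two, let $G\subset\PGL_2(k)$ be cyclic of order $\prod_iw_i$. In each case, $|G|$ is prime to $p$. We can identify $\PP^1/G$ with $C$ so that the pull-back $D'$ of $q_0D$ to $\PP^1$ is an integral divisor.

Then $A=R(\PP^1,D')^G$, and $R(\PP^1,D')$ is a Veronese subring of $k[s,t]$. Hence $A$ is a direct summand of the finite extension $k[s,t]$. By Lemma~\ref{lem_Herzog}, the completion $\widehat A$ has finite Cohen--Macaulay type.

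The map $f\mapsto f^{q_0}$ defines a finite ring homomorphism $\phi\colon\widehat R\to\widehat A$. The $\widehat R$-module $F^{e+e_0}_*\widehat R$ is obtained from the $\widehat A$-module $F^e_*\widehat R$ by restriction along $\phi$. The latter modules are maximal Cohen--Macaulay, so they form a family of finite type over $\widehat A$. Therefore $\{F^{e+e_0}_*\widehat R\}_{e\ge0}$ has finite type over $\widehat R$, and $R$ has FFRT.
\end{proof}

\section{Applications to hypersurface singularities}
\label{sec_hyp}

In this section, we assume that $p$ is odd. Let $S=k[[x_1,\dots,x_n]]$, and let $f\in S$ be a nonzero element of order at least two. For $m\ge0$, we set
\[
R_m(f)\coloneqq S[[z_1,\dots,z_m]]/(f+z_1^2+\cdots+z_m^2).
\]
When $n=2$ and $f$ is reduced, $R_1(f)$ is a normal surface singularity. In this case, we call $f$ \defi{simple} if $R_1(f)$ is a rational double point.

\begin{theorem}\label{thm_hyp}
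The rings $R_m(f)$ have the following properties.
\begin{enumerate}
\item Let $n=2$, and let $f$ be reduced. Suppose that $p>5$ is good for $R_1(f)$. Then, for each $m\ge1$, the ring $R_m(f)$ has FFRT if and only if $f$ is simple.
\item Let $n=3$, and let $f$ have order at least three. Suppose that $R_0(f)$ is normal and that $p$ is good for it. Then $R_m(f)$ does not have FFRT for any $m\ne1$.
\end{enumerate}
\end{theorem}

To prove the theorem, we need to lower the number of squares. Alhazmy and Katzman~\cite{AK19} describe the Frobenius push-forwards of the hypersurfaces $f+uv$ and $f+z^2$ by matrix factorizations. The following proposition is a consequence of their description. We give a direct proof, whose last step is due to Kn\"orrer~\cite{Kno87}.

\begin{proposition}\label{prop_descent}
If $R_2(f)$ has FFRT, then so do $R_0(f)$ and $R_1(f)$.
\end{proposition}

\begin{proof}
After changing coordinates, the rings $R_2(f)$ and $R_1(f)$ become
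\[
A\coloneqq S[[u,v]]/(uv-f)\quad\text{and}\quad B\coloneqq S[[z]]/(z^2-f).
\]
We have $F^e_*A/(u,v)F^e_*A=F^e_*(A/(u^q,v^q))$. As an $S$-module,
\[
A/(u^q,v^q)=S/(f^q)\oplus\bigoplus_{i=1}^{q-1}\Big(S/(f^{q-i})\,u^i\oplus S/(f^{q-i})\,v^i\Big).
\]
Since $A$ has FFRT, the $S/(f)$-modules
\begin{equation}\label{eq_family}
F^e_*(S/(f^j))\qquad(e\ge0,\ 1\le j\le q)
\end{equation}
form a family of finite type. Taking $j=1$, we see that $R_0(f)$ has FFRT.

Set $M_e\coloneqq F^e_*B$. Since $z^q=f^{(q-1)/2}z$, we have an isomorphism
\[
M_e/zM_e\cong F^e_*\big(S/(f^{(q+1)/2})\big)\oplus F^e_*\big(S/(f^{(q-1)/2})\big)
\]
of modules over $B/(z)=S/(f)$. By~\eqref{eq_family}, the $B$-modules $M_e/zM_e$ form a family of finite type. Hence so do their minimal first syzygies over $B$.

The module $M_e$ is free over $S$, so $B\otimes_SM_e$ is free over $B$. Consider the $B$-linear maps
\[
\rho\colon B\otimes_SM_e\to M_e,\quad h\otimes\xi\mapsto h\xi,\qquad\iota\colon M_e\to B\otimes_SM_e,\quad\xi\mapsto z\otimes\xi+1\otimes z\xi.
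\]
The composition $\rho\circ\iota$ is the multiplication by $2z$, which is injective. Hence the kernel of the surjection $B\otimes_SM_e\to M_e/zM_e$ is $\iota(M_e)\oplus\ker\rho$. This kernel is also the direct sum of a free module and the minimal first syzygy of $M_e/zM_e$. Therefore $\{M_e\}_{e\ge0}$ has finite type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hyp}]
Let $m\ge2$, and apply Proposition~\ref{prop_descent} to $f+z_1^2+\cdots+z_{m-2}^2$. We find that if $R_m(f)$ has FFRT, then so do $R_{m-1}(f)$ and $R_{m-2}(f)$. By induction, so do $R_1(f)$ and $R_0(f)$. We also recall that a singular log terminal hypersurface of dimension two is a rational double point.

(1) If $R_m(f)$ has FFRT, then so does $R_1(f)$. By Theorem~\ref{thm_lt}, it is log terminal, and hence $f$ is simple. Conversely, if $f$ is simple, then $R_1(f)$ has finite Cohen--Macaulay type by Theorem~\ref{thm_lt}. In odd characteristic, adding a square to the equation preserves this property~\cite{Kno87}. Hence $R_m(f)$ has FFRT.

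(2) The surface $R_0(f)$ has multiplicity at least three, so it is not log terminal. By Theorem~\ref{thm_lt}, it does not have FFRT. Hence neither does $R_m(f)$ for $m\ge2$.
\end{proof}

\begin{example}
For odd $p$, the surface $z^2=x^4+y^4$ has an elliptic exceptional curve. By Corollary~\ref{cor_tree} and Proposition~\ref{prop_descent}, the isolated threefold singularity
\[
k[[x,y,u,v]]/(uv-x^4-y^4)
\]
does not have FFRT in any odd characteristic. It is Gorenstein, and the section $y=0$ is a rational double point of type $A_3$, so it is strongly $F$-regular. Similarly, Theorem~\ref{thm_graded} shows that $uv=x^3+y^7$ does not have FFRT for $p\notin\{2,3,7\}$.
\end{example}

The \defi{corank} of a hypersurface singularity is the corank of the quadratic part of its equation. Over $\C$, the Gorenstein terminal threefold singularities are the isolated compound Du Val singularities~\cite{Rei83}. Those of type $cA$ are exactly the isolated threefold hypersurface singularities of corank at most two.

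\begin{corollary}
Let $(V,x)$ be an isolated complex hypersurface singularity. Suppose that it has dimension three and corank at most two, or dimension at least four and corank at most three. If it is simple, that is, of type $A$, $D$, or $E$, then its general reductions have FFRT. Otherwise, its general reductions do not have FFRT.
\end{corollary}

\begin{proof}
By the splitting lemma and finite determinacy, we may assume that $V$ is defined by $f+z_1^2+\cdots+z_m^2$ with $m\ge2$. Here $f$ is a polynomial with an isolated singularity at the origin, either in two variables, or in three variables and of order at least three. In the first case, $(V,x)$ is simple if and only if $f+z^2=0$ is a rational double point. General reductions of this surface have the same resolution graph, so Theorem~\ref{thm_hyp}(1) applies. In the second case, $(V,x)$ is not simple, and Theorem~\ref{thm_hyp}(2) applies.
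\end{proof}

\begin{remark}
Two cases are not settled here. For a surface singularity without a grading and a prime which is not good, Theorem~\ref{thm_criterion} gives only a necessary condition for FFRT. Moreover, Proposition~\ref{prop_descent} does not pass from $R_1(f)$ to $R_0(f)$. For this reason, our results do not cover terminal threefold singularities of types $cD$ and $cE$.
\end{remark}

\begin{thebibliography}{SVdB97}

\bibitem[AK19]{AK19}
K.~Alhazmy and M.~Katzman, \emph{FFRT properties of hypersurfaces and their $F$-signature}, J. Algebra Appl. \textbf{18} (2019).

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[AR89]{AR89}
M.~Auslander and I.~Reiten, \emph{Cohen--Macaulay modules for graded Cohen--Macaulay rings and their completions}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ., vol.~15, Springer, 1989.

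\bibitem[BGG72]{BGG72}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Differential operators on a cubic cone}, Russian Math. Surveys \textbf{27} (1972), no.~1, 169--174.

\bibitem[Dem88]{Dem88}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours, vol.~37, Hermann, 1988, 35--68.

\bibitem[Har98]{Har98}
N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[Har12]{Har12}
N.~Hara, \emph{$F$-blowups of $F$-regular surface singularities}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2215--2226.

\bibitem[HO20]{HO20}
N.~Hara and R.~Ohkawa, \emph{The FFRT property of two-dimensional normal graded rings and orbifold curves}, Adv. Math. \textbf{370} (2020), arXiv:1706.00255.

\bibitem[Her78]{Her78}
J.~Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen--Macaulay-Moduln}, Math. Ann. \textbf{233} (1978), 21--34.

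\bibitem[KK12]{KK12}
K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[Kn\"o87]{Kno87}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[LMM]{LMM}
C.~Liedtke, G.~Martin, and Y.~Matsumoto, \emph{Linearly reductive quotient singularities}, arXiv:2102.01067.

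\bibitem[Lip78]{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[Mal23]{Mal23}
D.~Mallory, \emph{Finite $F$-representation type for homogeneous coordinate rings of non-Fano varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~21.

\bibitem[Ree89]{Ree89}
D.~Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ., vol.~15, Springer, 1989, 407--416.

\bibitem[Rei83]{Rei83}
M.~Reid, \emph{Minimal models of canonical $3$-folds}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, 131--180.

\bibitem[Sei97]{Sei97}
G.~Seibert, \emph{The Hilbert--Kunz function of rings of finite Cohen--Macaulay type}, Arch. Math. (Basel) \textbf{69} (1997), 286--296.

\bibitem[Shi11]{Shi11}
T.~Shibuta, \emph{One-dimensional rings of finite $F$-representation type}, J. Algebra \textbf{332} (2011), 434--441.

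\bibitem[SS04]{SS04}
A.~K. Singh and I.~Swanson, \emph{Associated primes of local cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004), no.~33, 1703--1733.

\bibitem[SVdB97]{SVdB97}
K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. (3) \textbf{75} (1997), 32--62.

\bibitem[TT08]{TT08}
S.~Takagi and R.~Takahashi, \emph{$D$-modules over rings with finite $F$-representation type}, Math. Res. Lett. \textbf{15} (2008), 563--581.

\bibitem[Wah75]{Wah75}
J.~Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. \textbf{31} (1975), 17--41.

\end{thebibliography}

\end{document}
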